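# The Analytic Singularities of Solutions of Sums of Two Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be real-analytic vector fields in $\mathbb R^3$ whose span fails to be a contact structure along a surface. Near every point of the surface, outside an exceptional set of dimension at most one, we determine exactly which analytic wave front sets and which microlocal Gevrey orders occur among the solutions of $(X^2+Y^2)u=0$.

## 1. Introduction

For $s\ge1$ let $G^s$ denote the Gevrey class of order $s$, so that $G^1$ is the analytic class, and let $WF_s$ be the corresponding wave front set [H2, §8.4]. An operator $L$ fails to be analytic hypoelliptic when some $u$ is nonanalytic on an open set where $Lu$ is analytic. The existence of one such $u$ says little about where the singularities of solutions can lie, or how strong they can be. We answer both questions for a general class of operators in $\mathbb R^3$.

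Let $X,Y$ be real-analytic real vector fields on an open subset of $\mathbb R^3$, linearly independent at each point and satisfying the bracket condition. Put
$$L=X^2+Y^2,\qquad \lambda=\det(X,Y,[X,Y]),\qquad Z=\{\lambda=0\}.$$
Then $L$ is $C^\infty$ hypoelliptic [H1], and it is analytic hypoelliptic off $Z$ [Ta, Tr]. A *Treves curve* is a curve in $Z$ tangent to the span of $X,Y$. The basic example is
$$X=\partial_x,\qquad Y=\partial_y-mx^{m-1}\partial_t,\qquad m\ge3. \tag{1}$$
Here analytic hypoellipticity fails, by [He, PR, HH] for odd $m$ and by the theorem of Christ [C1, C2] for even $m$. Christ later showed that in $\mathbb R^3$ it fails whenever there is a Treves curve [C3].

Call $p\in Z$ *regular of type $m$*, where $m\ge3$, if near $p$ we have $\lambda=\varrho^{m-2}\lambda_0$ with $\varrho,\lambda_0$ analytic, $\lambda_0(p)\ne0$ and $(X\varrho,Y\varrho)(p)\neq0$. In (1) every point of $Z$ is regular of type $m$. In general the nonregular points of $Z$ form a set of dimension at most one. Indeed, on a two-dimensional stratum of $Z$ the order of vanishing of $\lambda$ is generically constant, and the bracket condition prevents $X$ and $Y$ from both being tangent to an open piece of the stratum.

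The characteristic set $\Sigma$ of $L$ consists of the nonzero covectors annihilating $X$ and $Y$. Over an arc of a Treves curve it has two components, which we call *strips*. Near a regular point we shall choose analytic coordinates in a cube $U=I^3$, $I=(-\delta,\delta)$, in which $Z=\{x=0\}$ and the strips are
$$\Gamma_e=\{(0,y,t;\pm\tau\,dt):y\in I,\ \tau>0\},\qquad e=(t,\pm)\in\mathcal E=I\times\{+,-\}.$$
For a solution $u$ of $Lu=0$ in $U$ define
$$E_u=\{e:\Gamma_e\subset WF_1(u)\},\qquad \sigma_u(e)=\inf\{s\ge1:\Gamma_e\cap WF_s(u)=\emptyset\}.$$

**Theorem 1.** *Every regular point of type $m$ has such a neighborhood $U$ with the following properties.*

(i) *If $Lu=0$ in $U$, then $WF_s(u)$ is a union of strips $\Gamma_e$, for every $s\geq1$.*

(ii) *A pair $(E,\sigma)$ equals $(E_u,\sigma_u)$ for some solution of $Lu=0$ in $U$ if and only if $E$ is closed in $\mathcal E$ and $\sigma:\mathcal E\to[1,m]$ is upper semicontinuous and equal to $1$ off $E$.*

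In particular, the analytic singular supports of solutions are exactly the closed unions of Treves curves. Each such set, even a single curve, is realized by a solution that belongs to no class $G^s$ with $s<m$ near any point of the set. The theorem of [C1] amounts to the assertion that, for the fields (1), some nonempty set occurs.

Part (i) comes from a propagation theorem.

**Theorem 2.** *Let $\Gamma$ be a strip over an arc of a Treves curve consisting of regular points, and let $s\ge1$. If $u$ is a distribution and $\Gamma\cap WF_s(Lu)=\emptyset$, then $\Gamma$ is either contained in $WF_s(u)$ or disjoint from it.*

Propagation of analytic and Gevrey singularities has been studied chiefly when the symplectic form has constant rank on $\Sigma$ [GSS, S, BT]. Here the rank drops over $Z$. Related regularity results in the presence of nonsymplectic strata are in [BDT, AB], and [CL] treats the wave equation for (1) with $m=3$. For the fields (1), the existence half of (ii) is close to the integral formula of [C1]. We do not know of an earlier proof of Theorem 2, or of the classification for general $X,Y$.

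Our method does not reach Treves curves contained in the nonregular set, such as an isolated curve of zeros of $\lambda$. We leave propagation along those curves open.

One step of the proof works in every dimension and gives a further result.

**Theorem 3.** *Let $X_1,\dots,X_r$ be real polynomial vector fields on $\mathbb R^n$ satisfying the bracket condition. Suppose that $X_j(u\circ h_\varepsilon)=\varepsilon(X_ju)\circ h_\varepsilon$ for dilations $h_\varepsilon(x)=(\varepsilon^{d_1}x_1,\dots,\varepsilon^{d_n}x_n)$ with positive integer exponents. Let*
$$P=\sum X_ia_{ij}X_j+\sum b_jX_j+c \tag{2}$$
*have complex-valued analytic coefficients near $0$, with $a_{ij}(0)=\delta_{ij}$. If $\sum X_j^2$ annihilates a germ at $0$ that is not in $G^s$, then so does $P$.*

## 2. Outline of proof

In this section we state four lemmas and deduce the theorems from them. The lemmas are proved in §3.

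We move a Dirichlet problem by smooth symmetries of the span of $X,Y$ that depend analytically on a parameter. This is a version of the parameter trick for parabolic equations [An, EPS]. We then use the Bernstein–Hartogs principle that, in a holomorphic family, regularity for many parameter values implies regularity for all. Potential theory in a parameter was used for a related purpose in [C4]. The singular solutions ultimately come from the nonlinear eigenvalue found in [C1, C2].

**Coordinates.** The following normal form goes back to Martinet [Ma]. Fix a regular point of type $m$ and set $k=m-1$. Give the span of $X,Y$ the metric in which they are orthonormal. Near the point, $Z$ is an analytic surface foliated by Treves curves.

Choose coordinates $(y,t)$ on $Z$ so that $t$ is constant along these curves and $y$ is arclength. Extend them by the flow of a unit section $\partial_x$ of the span that is orthogonal to the curves along $Z$. The span is then $\ker(dt-a\,dy)$, where $a=0$ on $x=0$. Since $\partial_xa$ is a nonvanishing multiple of $\lambda$, we have $a=x^kb$ with $b\ne0$. Reparametrize $t$ so that $b(0,0,t)\equiv1$, and then replace $x$ by $xb^{1/k}$.

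The span is now the kernel of $\theta=dt-x^k\,dy$. It has the frame
$$X_1=\partial_x,\qquad X_2=\partial_y+x^k\partial_t,$$
which is orthonormal along the $t$-axis. Thus $L$ has the form (2), with $a_{ij}(0,0,t)=\delta_{ij}$. Write $L_0=X_1^2+X_2^2$.

**The Dirichlet problem.** For an open set $B\subset(-4,4)^3$, let $H$ be the Hilbert space of $u\in L^2(B)$ with $X_1u,X_2u\in L^2(B)$. Let $H_0$ be the closure of $C_c^\infty(B)$ in $H$. On $H_0$ we have $\|u\|\le8\|X_1u\|$.

By the Lax–Milgram lemma there is $\eta\in(0,\frac14)$, independent of $B$, with the following property. Every operator $P$ of the form (2), whose coefficients are within $2\eta$ of those of $L_0$ in $L^\infty(B)$, is an isomorphism $H_0\to H_0^*$. For $f\in L^2(B)$ and $g\in H$, the problem $Pu=f$, $u-g\in H_0$ then has the unique solution
$$u=S_P(f,g)=g+P^{-1}(f-Pg).$$
The bounded operator $S_P$ depends holomorphically on the coefficients of $P$.

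Let $\mathcal C$ be the class of operators (2) whose coefficients are holomorphic in the polydisc of radius $10$ and differ there from those of $L_0$ by at most $\eta$. All of them have characteristic set $\Sigma$.

Put $h_{\varepsilon,t_0}(x,y,t)=(\varepsilon x,\varepsilon y,t_0+\varepsilon^mt)$. Writing $h$ for this map, let $L_{\varepsilon,t_0}$ be the operator with coefficients $a_{ij}\circ h$, $\varepsilon b_j\circ h$, $\varepsilon^2c\circ h$. For real $\varepsilon\ne0$,
$$L_{\varepsilon,t_0}(u\circ h)=\varepsilon^2(Lu)\circ h.$$
After one such change of scale, we may assume that the coefficients of $L$ satisfy the conditions defining $\mathcal C$ in the polydisc of radius $11$. Then, for $-1<t_0<1$,
$$L_{\varepsilon,t_0}\in\mathcal C\ \text{ depends holomorphically on }\varepsilon\text{ for }|\varepsilon|<1,\qquad L_{0,t_0}=L_0. \tag{3}$$

**Wave front sets.** Let $T$ be a nonvanishing real-analytic real vector field. Say that $u$ *extends upward along $T$ on $V$, with radius $r$*, if the map
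$$[-r,r]\ni z\longmapsto (u\circ e^{zT})|_V\in L^2(V)$$
has an extension that is continuous on the closed upper half-disc of radius $r$ and holomorphic inside. Downward extension is defined likewise. We use four standard facts.

(W1) If $P$ has analytic coefficients, then $WF_s(Pu)\subset WF_s(u)\subset WF_s(Pu)\cup\operatorname{Char}P$ [H2, Theorem 8.6.1].

(W2) If $\|T^Nu\|_{L^2(V)}\le C^{N+1}N^{sN}$ for all $N$, then $\langle\xi,T\rangle=0$ on $WF_s(u|_V)$.

(W3) If $u$ extends upward along $T$ on $V$, then $\langle\xi,T\rangle\ge0$ on $WF_1(u|_V)$. Downward extension gives the opposite inequality.

Once $T$ is straightened, (W2) follows by integration by parts in the definition of $WF_s$, and (W3) by a shift of contour in the FBI transform [H2, §9.6].

For the fourth fact, call $W=K\times\Lambda$ a *window* if $K$ is a closed ball and $\Lambda$ a closed circular cone, both with rational data. Its *core* is the product of the concentric open ball of half the radius with the interior of $\Lambda$. For each window fix Ehrenpreis cutoffs $\chi_N\in C_c^\infty(K)$, with $0\le\chi_N\le1$ and $\chi_N=1$ on the smaller ball. Set
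$$\|u\|_{W,s,A}=\sup_{N\ge1,\ \xi\in\Lambda}\Big(\frac{|\xi|}{AN^s}\Big)^N|\widehat{\chi_Nu}(\xi)|.$$

(W4) If this seminorm is finite, then $WF_s(u)$ misses the core of $W$. If $WF_s(u)$ misses $W$, then the seminorm is finite for some $A$, and consequently $\|u\|_{W,s',1}<\infty$ for every $s'>s$ [H2, Definition 8.4.3 and Lemma 8.4.4].

**Lemma 4.** *Let $V\subset\mathbb R^n$ be open, and let $w\mapsto u_w\in L^2(V)$ be holomorphic in a disc $D$ centered at $0$. Fix $s\ge1$ and $\rho\in T^*V\setminus0$. Suppose that the set of real $w\in D$ with $\rho\notin WF_s(u_w)$ is not meager in $\mathbb R$. Then $\rho\notin WF_s(\partial_w^ju_w)$ for all $w\in D$ and $j\ge0$.*

**Lemma 5.** *If $Lu=0$ near the origin, then for some neighborhood $V$ of the origin, the map $z\mapsto u(x,y+z,t)\in L^2(V)$ extends holomorphically to a disc about $z=0$.*

The other two lemmas concern a special domain, whose shape is chosen to give it many symmetries. Put $\phi=x^k$, and define global analytic coordinates $(x,\alpha,\beta)$ by the hodograph transformation
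$$y=\alpha\cos\phi+\beta\sin\phi,\qquad t-\phi y=\beta\cos\phi-\alpha\sin\phi.$$
On $x=0$ we have $(\alpha,\beta)=(y,t)$. Since $\theta=d(t-\phi y)+y\,d\phi$,
$$\theta=\cos\phi\,d\beta-\sin\phi\,d\alpha. \tag{4}$$
Let
$$\Omega=\{|\phi|<\pi/2,\ |\alpha|<1,\ |\beta|<1\},\qquad T=\partial_\beta=\sin\phi\,\partial_y+(\cos\phi+\phi\sin\phi)\,\partial_t.$$
Then $\Omega\subset(-4,4)^3$. In $\Omega$ we have $\theta(T)=\cos\phi>0$, so $\langle\xi,T\rangle\neq0$ on $\Sigma$. Unless stated otherwise, $S_P$ now refers to $B=\Omega$.

**Lemma 6.** *Let $P\in\mathcal C$ and $s\ge1$. If $f,g\in G^s$ near $\overline\Omega$, then $S_P(f,g)\in G^s(\Omega)$.*

*Proof of Theorem 2.* By connectedness it suffices to prove the dichotomy over a short arc about each point. Use the coordinates above at that point. We treat the strip containing $\rho=(0;dt)$; the other is handled in the same way.

First we reduce to the case $Lu\in G^s$. Choose a closed cone $\Lambda$ with $dt$ in its interior and $-dt\notin\Lambda$, and a neighborhood $V$ of $0$, such that
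$$(V\times\Lambda)\cap WF_s(Lu)=\emptyset,\qquad \Sigma\cap(V\times\Lambda)\subset V\times\operatorname{int}\Lambda.$$
By [H2, Corollary 8.4.13], after shrinking $V$ we may write $u=u_1+u_2$ in $V$, where $WF_s(u_1)\subset WF_s(u)\cap(V\times\Lambda)$ and $WF_s(u_2)$ misses $V\times\operatorname{int}\Lambda$. By (W1), $WF_s(Lu_1)\subset V\times\operatorname{int}\Lambda$. But $Lu_1=Lu-Lu_2$ has no $G^s$ wave front set there. Hence $Lu_1\in G^s(V)$, and we may replace $u$ by $u_1$.

Lemma 6, applied to $L_{\varepsilon,0}$ with $\varepsilon>0$ small, gives $v\in G^s$ near $0$ with $Lv=Lu$. Subtracting $v$, we may assume that $Lu=0$.

By Lemma 5, $u_z=u(x,y+z,t)$ is a holomorphic family in some disc $|z|<r$. Suppose $(0,y_1,0;dt)\notin WF_s(u)$ for one real $y_1$ with $|y_1|<r$. Then $\rho\notin WF_s(u_z)$ for all real $z$ near $y_1$. By Lemma 4 this holds for every $|z|<r$. Thus $WF_s(u)$ misses the whole strip over $|y|<r$. ∎

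**Lemma 7.** *For each $\kappa\in[1,m]$ there is a smooth solution $F_\kappa$ of $L_0F_\kappa=0$ near $\overline\Omega$ with the following properties.*

(a) *$(0;dt)\in WF_s(F_\kappa)$ for $s=1$ and for $1\le s<\kappa$.*

(b) *For every $P\in\mathcal C$ and every $s>\kappa$, $S_P(0,F_\kappa)\in G^s(\Omega)$.*

(c) *For each open $V\Subset\Omega$ there is $r>0$, independent of $P\in\mathcal C$ and of $\kappa$, such that $S_P(0,F_\kappa)$ extends upward along $T$ on $V$ with radius $r$. If $\beta\ne0$ on $\overline V$, it also extends downward with that radius.*

*Proof of Theorem 1.* Choose $\delta<1$ so small that the sets $h_{\varepsilon,t_0}^{-1}(U)$, for $\frac12<\varepsilon<1$ and $t_0\in I$, lie in one compact subset of $\Omega$.

If $Lu=0$, then $WF_s(u)\subset\Sigma|_Z$ by (W1) and analytic hypoellipticity off $Z$. So (i) follows from Theorem 2. The sets $WF_s(u)$ are closed and decrease with $s$. Hence $E_u$ is closed, and $\sigma_u$ is upper semicontinuous and equals $1$ off $E_u$. Brackets of length at most $m$ span the tangent space, so $u\in G^s$ for every $s>m$ by [DZ]. Thus $\sigma_u\le m$.

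Conversely, let $(E,\sigma)$ satisfy the stated conditions. We may assume $E\ne\emptyset$. For $e=(t,\pm)$ write $\rho_e=(0,0,t;\pm dt)$. Choose a sequence $e_n\in E$, with first components $t_n$, such that the points $(e_n,\sigma(e_n))$ are dense in the graph of $\sigma|_E$.

*One strip at a time.* By (3), the function
$$u_{n,\varepsilon}=S_{L_{\varepsilon,t_n}}(0,F_{\sigma(e_n)})$$
is holomorphic in $|\varepsilon|<1$, and it equals $F_{\sigma(e_n)}$ at $\varepsilon=0$. Apply Lemma 4 for each $n$ and each rational $s$. For all real $\varepsilon$ outside one meager set, every $u_{n,\varepsilon}$ inherits property (a) of Lemma 7. Fix such an $\varepsilon\in(\frac12,1)$.

If $e_n$ has sign $+$, put $v_n=u_{n,\varepsilon}\circ h_{\varepsilon,t_n}^{-1}$ on $U$. If $e_n$ has sign $-$, let $v_n$ be the complex conjugate of this function. Conjugation reverses covectors and exchanges upward and downward extension. Then $Lv_n=0$, and
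$$\rho_{e_n}\in WF_s(v_n)\quad\text{for }s=1\text{ and for }1\le s<\sigma(e_n), \tag{5}$$
$$v_n\in G^s(U)\ \text{ for }s>\sigma(e_n),\qquad WF_1(v_n)\subset\Gamma_{e_n}. \tag{6}$$
The last inclusion follows from (i), Lemma 7(c) and (W3), since $T=\partial_t$ and $\beta=t$ on $x=0$.

*Seminorms.* We list countably many seminorms, each finite on every $v_n$. The first is the norm of $L^2(U)$.

The image $T'$ of $T$ under $h_{\varepsilon,t_n}$ does not depend on $n$, because $T$ is invariant under translation in $t$. On $x=0$ it equals $\varepsilon^m\partial_t$. Suppose $(t,-)\notin E$, and let $V$ be a small ball about $(0,0,t)$. The numbers $t_n$ of sign $-$ stay away from $t$. For these $n$, the sets $h_{\varepsilon,t_n}^{-1}(V)$ therefore lie in one compact subset of $\Omega\setminus\{\beta=0\}$.

By Lemma 7(c), all the $v_n$, of either sign, extend upward along $T'$ on $V$ with a common radius. The supremum of the $L^2(V)$ norm of the extension is a seminorm. For $(t,+)\notin E$ use downward extension instead. Countably many such balls, with their signs, cover $\mathcal E\setminus E$. We put their seminorms on the list.

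Finally, include every $\|\cdot\|_{W,s,1}$, with $s$ rational, that is finite on all the $v_n$. Whenever $s>\sigma(e)$ is rational, one of these has $\rho_e$ in the core of its window. To see this, choose $s'$ with $\sigma(e)<s'<s$. Then $\sigma<s'$ near $e$. By (6), a small window about $\rho_e$ misses $WF_{s'}(v_n)$ for every $n$, and (W4) applies.

*Summation.* By a diagonal choice there are $c_n>0$ such that $\sum c_nN(v_n)<\infty$ for every seminorm $N$ on the list. For $|w|<1$ set
$$u_w=\sum_n c_nw^nv_n.$$
This is a solution in $U$. By (W3), (W4) and (i), it satisfies $E_{u_w}\subset E$ and $\sigma_{u_w}\le\sigma$.

The $n$th derivative of $u_w$ at $w=0$ is $n!\,c_nv_n$. So Lemma 4 shows that, for real $w$ outside a meager set, (5) holds for every $n$ with $u=u_w$ in place of $v_n$. Thus $e_n\in E_u$ and $\sigma_u(e_n)\ge\sigma(e_n)$ for all $n$. Since $E_u$ is closed and $\sigma_u$ is upper semicontinuous, the choice of the $e_n$ gives $E_u=E$ and $\sigma_u=\sigma$. ∎

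*Proof of Theorem 3.* Let $F$ be the given germ. It is smooth by [H1]. Each $\operatorname{div}X_j$ is a polynomial homogeneous of degree $-1$, and so vanishes. Some $X_j$ is nonzero at $0$, so a Poincaré inequality holds for test functions on a small ball $B$ about $0$. Take $B$ so small that $F$ is a solution near $\overline B$.

Define $H$, $H_0$ and $S_P$ on $B$ as before, using $X_1,\dots,X_r$. Let $P_\varepsilon$ have coefficients $a_{ij}\circ h_\varepsilon$, $\varepsilon b_j\circ h_\varepsilon$, $\varepsilon^2c\circ h_\varepsilon$. Then $u_\varepsilon=S_{P_\varepsilon}(0,F)$ is holomorphic for small complex $\varepsilon$, and $u_0=F$. By Lemma 4 there is a real $\varepsilon>0$ for which $u_\varepsilon$ is not $G^s$ near $0$. The required germ is $u_\varepsilon\circ h_\varepsilon^{-1}$. ∎

## 3. Proofs of the lemmas

*Proof of Lemma 4.* By (W4), the given set is covered by the countably many relatively closed sets
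$$\{w\in D\cap\mathbb R:\|u_w\|_{W,s,A}\le A\},$$
where $A\in\mathbb N$ and $W=K\times\Lambda$ is a window over $V$ whose core contains $\rho$. One of these sets contains a nondegenerate compact interval.

The functions $w\mapsto\widehat{\chi_Nu_w}(\xi)$ are holomorphic, and they are bounded on compact subsets of $D$ uniformly in $N$ and $\xi$. By the two-constants theorem, for each disc $D'\Subset D$ there are $C$ and a positive integer $\nu$ such that
$$|\widehat{\chi_Nu_w}(\xi)|\le C\,(AN^s/|\xi|)^{N/\nu},\qquad w\in D',\ \xi\in\Lambda.$$
Replacing $N$ by $\nu N$ gives
$$|\widehat{\chi_{\nu N}u_w}(\xi)|\le C\,(A\nu^sN^s/|\xi|)^N.$$
This is the estimate that defines $\rho\notin WF_s(u_w)$. Cauchy's inequalities give the same estimate for the derivatives in $w$. ∎

The remaining proofs share one construction. Let $B\subset(-4,4)^3$ be open. A *deformation* of $B$ is a $C^\infty$ map $(z,q)\mapsto\Psi_z(q)\in\mathbb C^3$, defined near $\{0\}\times\overline B$ in $\mathbb C\times\mathbb R^3$, such that

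- $\Psi_z$ is holomorphic in $z$, and $\Psi_0$ is the identity;
- for real $z$, the map $\Psi_z$ is real and $\Psi_z^*\theta$ is a multiple of $\theta$.

No analyticity in $q$ is required.

For real $z$, the differential of $\Psi_z$ preserves $\ker\theta$. Hence
$$X_i(u\circ\Psi_z)=\sum_jM_{ij}\,(X_ju)\circ\Psi_z,\qquad M_{i1}=X_i(x\circ\Psi_z),\quad M_{i2}=X_i(y\circ\Psi_z).$$
The matrix $M$ is holomorphic in $z$ and is the identity at $z=0$.

For $P\in\mathcal C$ and small complex $z$, define $P^z$ by composing the coefficients of $P$ with $\Psi_z$ and replacing each $X_j$ by $\sum_i(M^{-1})_{ji}X_i$. For real $z$,
$$P^z(u\circ\Psi_z)=(Pu)\circ\Psi_z. \tag{7}$$
By the product rule, $P^z$ again has the form (2), with coefficients that are holomorphic functions of $z$ with values in $L^\infty(B)$. By Cauchy's inequalities they differ from those of $P$ by $O(|z|)$, uniformly for $P\in\mathcal C$. Therefore
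$$S_{P^z}\ \text{ is holomorphic in a disc about }z=0\text{ that does not depend on }P\in\mathcal C. \tag{8}$$

*Proof of Lemma 5.* Choose $B=(-r,r)^3$ so small that $u$ is a solution near $\overline B$. There $u$ is smooth, and it is analytic where $x\neq0$. Let $\chi(y,t)\in C_c^\infty((-r,r)^2)$ be real and equal to $1$ near the origin. Put
$$\Psi_z(x,y,t)=(\tilde x,\tilde y,t),\qquad \tilde x=x(1+zX_2\chi)^{-1/k},\qquad \tilde y=y+z\chi.$$
Since $d\tilde y=(1+zX_2\chi)\,dy+z\chi_t\,\theta$, we have $\Psi_z^*\theta=(1-z\tilde x^k\chi_t)\theta$. So $\Psi_z$ is a deformation. It is the identity where $(y,t)\notin\operatorname{supp}\chi$.

Take $\psi(x)\in C_c^\infty(-r,r)$ equal to $1$ near $0$, and set
$$g_z=\psi u+(1-\psi)\,(u\circ\Psi_z).$$
The function $u$ is analytic near $\overline B\cap\operatorname{supp}(1-\psi)$. Hence $g_z$ extends holomorphically to small complex $z$, with values in $C^1(\overline B)$.

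For small real $z$,
$$u\circ\Psi_z-g_z=\psi\,(u\circ\Psi_z-u)\in C_c^\infty(B).$$
By (7), $u\circ\Psi_z=S_{L^z}(0,g_z)$, the Dirichlet problem being posed in $B$. By (8), the right side is holomorphic in $z$. Near the origin $\Psi_z$ is translation by $z$ in $y$, and the lemma follows. ∎

We next construct deformations that map $\Omega$ onto itself. Given a real $\chi\in C_c^\infty(-1,1)$, put $\mu=1+z\chi'(\beta)$ and
$$\tilde\phi=\phi+\arctan\frac{(\mu-1)\sin\phi\cos\phi}{\cos^2\phi+\mu\sin^2\phi}.$$
Then $\tan\tilde\phi=\mu\tan\phi$. The quotient $\tilde\phi/\phi$ is analytic in $(\phi,\mu)$ near $[-\frac\pi2,\frac\pi2]\times\{1\}$. It equals $1$ when $\mu=1$ and when $\phi=\pm\frac\pi2$. In the coordinates $(x,\alpha,\beta)$ define
$$\Psi_z(x,\alpha,\beta)=\big(x(\tilde\phi/\phi)^{1/k},\ \alpha,\ \beta+z\chi(\beta)\big). \tag{9}$$
By (4), $\Psi_z^*\theta=\mu\cos\tilde\phi\,d\beta-\sin\tilde\phi\,d\alpha$, which is a multiple of $\theta$. So (9) is a deformation. It equals $e^{zT}$ where $\chi$ is locally $1$, and it is the identity where $\chi$ is locally $0$.

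For small real $z$, the last component of (9) is increasing in $\beta$, and the first is increasing in $x$. Both fix the endpoints of the relevant intervals. Thus $\Psi_z$ is a diffeomorphism of $\overline\Omega$, and composition with it preserves $H$ and $H_0$. By (7) and uniqueness,
$$S_P(f,g)\circ\Psi_z=S_{P^z}(f\circ\Psi_z,\ g\circ\Psi_z)\qquad\text{for small real }z. \tag{10}$$

*Proof of Lemma 6.* Put $u=S_P(f,g)$ and let $V\Subset\Omega$. In (9) choose $\chi=1$ near $\beta(\overline V)$.

The maps $z\mapsto\Psi_z(q)$ and their gradients in $q$ are holomorphic and bounded in a fixed disc, uniformly for $q\in\overline\Omega$. Gevrey classes are stable under composition with analytic maps. So $f\circ\Psi_z$ and $g\circ\Psi_z$ are $G^s$ functions of real $z$ with values in $C^1(\overline\Omega)$. By (8), (10) and Leibniz' rule, $u\circ\Psi_z$ is a $G^s$ function of $z$ with values in $H$.

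On $V$, its $N$th derivative at $z=0$ is $T^Nu$. Therefore $\|T^Nu\|_{L^2(V)}\le C^{N+1}N^{sN}$. By (W2), $\langle\xi,T\rangle=0$ on $WF_s(u|_V)$. By (W1), $WF_s(u)\subset\Sigma$, where $\langle\xi,T\rangle\ne0$. Hence $u\in G^s(V)$. ∎

*Proof of Lemma 7.* Theorem 2 of [C1], proved in full in [C2], states that for every $m\ge3$ there is $\zeta_0\in\mathbb C$ for which the equation $g''=(\zeta_0-mx^{m-1})^2g$ has a nonzero solution bounded on $\mathbb R$. Dilating $x$, we obtain $\zeta\in\mathbb C$ and a bounded $f\not\equiv0$ with
$$f''=(\zeta+x^k)^2f.$$
By the equation, each derivative of $f$ grows at most polynomially.

Let $\mathcal B$ be the Banach space of bounded continuous functions on the sector $|\arg(\tau-1)|\le\pi/4$ that are holomorphic inside. Put $A=20|\zeta|+2$. Following [C1], for $b\in\mathcal B$ set
$$F[b](x,y,t)=\int_1^\infty e^{i\tau t+i\zeta\tau^{1/m}y-A\tau^{1/m}}f(\tau^{1/m}x)\,b(\tau)\,d\tau. \tag{11}$$
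For $\tau$ in the sector and complex $y$ with $|y|<10$,
$$\big|e^{i\zeta\tau^{1/m}y-A\tau^{1/m}}\big|\le e^{-|\tau|^{1/m}}.$$
So $F[b]$ is smooth for real $x$, $|y|<10$ and $\operatorname{Im}t\ge0$. It is holomorphic in $(y,t)$ where $\operatorname{Im}t>0$, and $L_0F[b]=0$.

We claim that $F[b]$ is analytic off the line $\ell=\{x=t=0\}$. Where $x\ne0$ this follows from [Ta, Tr]. On $x=0$, for $\pm t>0$, rotate the contour in the integrals for $F[b]$ and $\partial_xF[b]$ to the ray $1+e^{\pm i\pi/4}\mathbb R_+$. This shows that the Cauchy data are analytic for $t\ne0$. The plane $x=0$ is noncharacteristic, so the theorems of Cauchy–Kovalevskaya and Holmgren prove the claim.

The analyticity is uniform in $b$. Let $K\subset(-10,10)^3\setminus\ell$ be compact. For $j\in\mathbb N$, the sets
$$\{b\in\mathcal B:\ \sup_K|\partial^\gamma F[b]|\le j^{|\gamma|+1}\gamma!\ \text{ for all }\gamma\}$$
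are closed, convex and symmetric, and they cover $\mathcal B$. By Baire's theorem one of them contains a ball about $0$. Hence the radius of analyticity of $F[b]$ on $K$ has a positive lower bound independent of $b$.

Now let $F_\kappa=F[b_\kappa]$, where
$$b_\kappa(\tau)=\exp(-\tau^{1/\kappa})\quad(1<\kappa\le m),\qquad b_1(\tau)=\exp\big(-\tau/\log(1+\tau)\big).$$
These functions belong to $\mathcal B$.

*Proof of* (b). For $s>\kappa$, (11) gives $|\partial_t^NF_\kappa|\le C^{N+1}N^{sN}$. By (W1) and (W2), applied with the field $\partial_t$, we have $F_\kappa\in G^s$ near $\overline\Omega$. Lemma 6 gives (b).

*Proof of* (c). In (9) choose $\chi=1$ near $\beta(\overline V)$ and on an interval $|\beta|\le2c$ with $c>0$.

The compact set $\overline\Omega\cap\{|\beta|\ge c\}$ misses $\ell$. On it, $F_\kappa\circ\Psi_z$ is therefore holomorphic in $z$, in a disc independent of $\kappa$. Where $|\beta|<2c$ we have
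$$\Psi_z(x,y,t)=\big(x,\ y+z\sin\phi,\ t+z(\cos\phi+\phi\sin\phi)\big).$$
Since $\cos\phi+\phi\sin\phi>0$ on $\overline\Omega$, formula (11) extends $F_\kappa\circ\Psi_z$ there to a fixed closed upper half-disc.

On the overlap the two extensions agree for real $z$, and so for all $z$. Thus $z\mapsto F_\kappa\circ\Psi_z\in C^1(\overline\Omega)$ is continuous on a fixed closed upper half-disc and holomorphic inside. By (8) and (10), the same is true of $S_P(0,F_\kappa)\circ\Psi_z\in H$, with a radius independent of $P$ and $\kappa$. On $V$ we have $\Psi_z=e^{zT}$, which gives the upward extension.

If $\beta\ne0$ on $\overline V$, choose instead $\chi=1$ near $\beta(\overline V)$ and $\chi=0$ on $|\beta|\le2c$. Then $\Psi_z$ is the identity where $|\beta|<2c$. The same argument gives an extension to a full disc.

*Proof of* (a). Choose $j\in\{0,1\}$ with $f^{(j)}(0)\ne0$. Then
$$|\partial_x^j\partial_t^NF_\kappa(0)|\ge|f^{(j)}(0)|\int_1^\infty\tau^Ne^{-A\tau^{1/m}}b_\kappa(\tau)\,d\tau.$$
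If $1<\kappa\le m$, the integrand is at least $\tau^N\exp(-(A+1)\tau^{1/\kappa})$. The integral is then at least $c^{N+1}N^{\kappa N}$ for some $c>0$, so $F_\kappa$ is not $G^s$ near $0$ for any $s<\kappa$.

If $\kappa=1$, then for every $a>0$ the integrand is at least $c_a\tau^Ne^{-a\tau}$, with $c_a>0$. The integral is at least $c_a(a^{-N-1}N!-1)$, so $F_1$ is not analytic near $0$.

Finally, $F_\kappa=S_{L_0}(0,F_\kappa)$. By (c), (W1) and (W3), the only direction over the origin that can belong to $WF_1(F_\kappa)$ is $dt$. This proves (a). ∎
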